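\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\FX}{\mathcal{FX}}

\begin{document}

\title[Quantized rank $n$ swapping algebra]{Quantized rank $n$ swapping algebra and optimal embeddings of Fock--Goncharov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun embedded the Poisson field of the Fock--Goncharov moduli space $\mathcal{X}_{\operatorname{PGL}_n,D_k}$ into the rank $n$ swapping multifraction algebra of $r=k(n-1)$ points. We determine exactly which $r$ admit such an embedding. For $k\geq4$ the least one is given by a closed formula and is about $kn/4$. We also construct a flat quantization of the rank $n$ swapping algebra, and prove that the quantum embedding problem has the same threshold. Both statements follow from a normal form for the multifraction algebra, which settles the problem for every marked surface. Finally, we lift Sun's homomorphism to an explicit quantum homomorphism compatible with the flips.
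\end{abstract}

\maketitle

\section{Introduction}
We determine which Fock--Goncharov algebras are contained in the {\em rank $n$ swapping algebra}, before and after quantization.

\subsection{Background and motivation}
Let $\K$ be a field of characteristic zero and let $\cP$ be a set of $r\geq3$ points on an oriented circle. Labourie's {\em swapping algebra} \cite{L18} is generated by variables $z_{xy}$ for $x,y\in\cP$, with $z_{xx}=0$. Its Poisson bracket is
\[\{z_{ij},z_{kl}\}=\cJ(ij,kl)\,z_{il}z_{kj},\]
where $\cJ$ is the linking number of two chords. It encodes the Goldman bracket of cross ratios on Hitchin components; see \cite{BL23,AT26} for later developments. For $n\geq2$, Sun \cite{Su17} defined the {\em rank $n$ swapping algebra} $\cZ_n(\cP)$ as the quotient by the minors of size $n+1$. The fractions that are unchanged when the rows and columns of $(z_{xy})$ are rescaled form the {\em multifraction algebra} $\cB_n(\cP)$, which we always take to be a field.

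Let $D_k$ be a disk with $k$ marked boundary points and let $\cT$ be an ideal triangulation. The Fock--Goncharov coordinates \cite{FG06} on $\mathcal{X}_{\operatorname{PGL}_n,D_k}$ generate a Poisson field $\FX(\cT_n)$, which is quantized by a skew field $\FX^q(\cT_n)$ \cite{FG09}. The main theorem of \cite{Su15} is an injective Poisson homomorphism
\[\theta_{\cT_n}:\FX(\cT_n)\longrightarrow\cB_n(\cP),\qquad r=k(n-1).\]
A Grassmannian analogue is given in \cite{Su19}. Two questions remain.

The first is the number of points. For $n=2,3$ it is known that $r=k$ suffices \cite{Su17,Su14}, while for $n\geq4$ we know of no bound better than $k(n-1)$. The second is quantization. A quantum version of $\cZ_n(\cP)$ and of $\theta_{\cT_n}$ was announced in the introductions of \cite{Su17,Su15}, but to our knowledge it has not appeared.

\subsection{The main result}
Throughout, $q$ is an indeterminate, and $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed condition holds or fails. In Section \ref{s:quant} we define an algebra $\cZ_n^q(\cP)$ by generators and relations, and prove that it is a flat deformation of $\cZ_n(\cP)$ and an Ore domain. Its fractions of degree zero form a skew field $\cB_n^q(\cP)$ over $\K(q)$.

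\begin{thm}\label{t:main}
{\sc[Main result]} Let $n\geq2$, $k\geq4$ and $r=\#\cP$. The following are equivalent.
\begin{enumerate}
\item There is an injective Poisson homomorphism $\FX(\cT_n)\to\cB_n(\cP)$ over $\K$.
\item There is an injective homomorphism $\FX^q(\cT_n)\to\cB_n^q(\cP)$ over $\K(q)$.
\item $\displaystyle r\geq\frac{k\binom n2+[k\text{ odd}]\,(\lfloor n/2\rfloor-1)}{2n-3}$.
\end{enumerate}
If $k$ and $r$ are even and equality holds in (3), there are isomorphisms in (1) and (2).
\end{thm}

Thus about a quarter of the $k(n-1)$ points are needed when $n$ is large, and one point per flag is enough exactly when $n\leq3$. For $n=4$ and $k=10$, the $30$ points of \cite{Su15} are replaced by $12$, and the embedding becomes an isomorphism. The theorem is a consequence of the following description of the target.

\begin{thm}\label{t:normal}
{\sc[Normal form]} For $2\leq n\leq r$, define $g$ and $c$ by
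\[c=n-2+[r\text{ even}],\qquad 2g+c=r(2n-3)-n^2+1.\]
Then $\cB_n(\cP)$ is a rational function field $\K(u_1,v_1,\dots,u_g,v_g,p_1,\dots,p_c)$ with $\{u_i,v_i\}=u_iv_i$ and all other brackets of generators zero. Likewise, $\cB_n^q(\cP)$ is the skew field of fractions of the quantum torus on such generators, with $u_iv_i=q^2v_iu_i$ and all other pairs commuting. For $n>r$ the algebras are the same as for $n=r$.
\end{thm}

To prove it, we delete one column of $(z_{xy})$ and recover that column from central elements. We reduce the remaining matrix by row operations that spiral around the circle, each of which splits off one $q$-commuting generator. The resulting skew form is computed by counting the cycles of a permutation.

Several ingredients have precedents. Our relations are those of Faddeev--Reshetikhin--Takhtajan \cite{FRT90} with vanishing diagonals, and our minors are the usual ones with a spectral parameter \cite{MRS03}. Trading a column for central elements follows the treatment of $\mathfrak{gl}_N$ by Gelfand and Kirillov \cite{GK66}; see \cite{FH14} for $U_q(\mathfrak{gl}_N)$. The row operations are a periodic relative of Cauchon's algorithm \cite{Ca03}. For $q=1$ and $n\geq r$, the matrix $(z_{xy})$ can be read as a periodic band matrix. For such matrices Gekhtman, Shapiro and Vainshtein \cite{GSV19,GSV20} built a generalized cluster structure, which also uses the coefficients of the spectral determinant.

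\subsection{Compatibility}
The embeddings of Theorem \ref{t:main} depend on choices of bases in lattices. With $k(n-1)$ points there is an explicit one, which is the statement announced in \cite{Su15}.

\begin{thm}\label{t:theta}
Let $k\geq3$ and $r=k(n-1)$. Normalized ratios of quantum minors define an injective homomorphism $\theta^q_{\cT_n}:\FX^q(\cT_n)\to\cB_n^q(\cP)$ which specializes to $\theta_{\cT_n}$ at $q=1$. The homomorphisms for two triangulations are intertwined by the quantum cluster transformations of the flips.
\end{thm}

The proof keeps Sun's idea of adding auxiliary points in a convenient position. Related quantum tori occur in quantum Grassmannians \cite{GL14} and in $\operatorname{SL}_n$ skein algebras \cite{LY23}.

\subsection{From disk to surface}
Theorem \ref{t:crit} decides the classical and quantum embedding problems for any integer skew-symmetric exchange matrix, in terms of its size and rank. It therefore covers $\mathcal{X}_{\operatorname{PGL}_N,\hat S}$ for every $N$ and every marked surface $\hat S$, including $D_3$. Corollary \ref{c:surface} extends the explicit homomorphism to surfaces, with a finite set $\cP$.

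\subsection{Further development}
We do not treat specializations of $q$ other than $q=1$. We also do not claim that the optimal embeddings respect positivity. Both questions seem worth studying.

\section{Quantized rank $n$ swapping algebra}\label{s:quant}

\subsection{Rank $n$ swapping algebra}
We write $x\prec y\prec\cdots$ for distinct points in anticlockwise order. The linking number is skew-symmetric and vanishes on disjoint chords. We have $\cJ(ij,kl)=1$ if $i\prec k\prec j\prec l$, while $\cJ(ij,il)=\frac12$ if $i\prec j\prec l$ and $\cJ(ij,kj)=\frac12$ if $i\prec k\prec j$. Its value for $i=l$ or $j=k$ is irrelevant, since $z_{xx}=0$.

\begin{thm}\label{t:sun}
{\sc[Sun \cite[Theorems 4.6, 4.7]{Su17}]} The ring $\cZ_n(\cP)$ is a domain. Over $\overline{\K}$ it is the coordinate ring of the variety of matrices $(\langle a_x|b_y\rangle)_{x,y\in\cP}$, where the $a_x$ are vectors and the $b_x$ are covectors in dimension $n$, with $\langle a_x|b_x\rangle=0$.
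\end{thm}

For $n\leq r$ this variety has dimension $(2n-1)r-n^2$. Let $\cQ_n(\cP)$ be its function field. We give $z_{xy}$ the degree $e_x+f_y\in\mathbb{Z}^{\cP}\oplus\mathbb{Z}^{\cP}$. The grading defines an action of the torus $(\K^*)^{2r}$, and $\cB_n(\cP)$ is the fixed field.

For $r\geq4$ this is the field generated by the cross fractions $z_{ij}z_{kl}/(z_{il}z_{kj})$, as in \cite{Su15}. Indeed, the fixed field is generated by the alternating products along the cycles of the bipartite graph with edges $(x,y)$, $x\neq y$. A cycle of length at least $8$ has a chord, and a chordless hexagon splits into three squares through a fourth point of $\cP$.

\subsection{Swapping matrices}
Put $\kappa=q-q^{-1}$, and let $\cO$ be the localization of $\K[q]$ at $q=1$.

\begin{defn}{\sc[swapping matrix]}
Consider a matrix $(z_{ij})$ over an $\cO$-algebra, whose rows and columns are indexed by finite subsets of the circle, with $z_{xx}=0$ whenever $x$ indexes both a row and a column. It is a {\em swapping matrix} if
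\begin{equation}\label{e:rel}
\begin{aligned}
z_{ij}z_{il}&=q\,z_{il}z_{ij}&&\text{for }i\prec j\prec l,\\
z_{ij}z_{kj}&=q\,z_{kj}z_{ij}&&\text{for }i\prec k\prec j,\\
z_{ij}z_{kl}-z_{kl}z_{ij}&=\kappa\,\cJ(ij,kl)\,z_{il}z_{kj}&&\text{for }i\neq k,\ j\neq l.
\end{aligned}
\end{equation}
\end{defn}

When the rows and the columns lie in disjoint arcs, these are the relations of a {\em quantum matrix}. The relations are invariant under transposition.

\begin{remark}\label{r:move}
Suppose that $z_{xy}=0$ and that the row $x$ and the column $y$ are adjacent or coincide. Moving $y$ to either side of $x$ does not change \eqref{e:rel}, because the only affected terms contain $z_{xy}$. In particular we may always separate the rows from the columns.
\end{remark}

Cut the circle at a base point, so that it becomes $\mathbb{R}$. For a central indeterminate $u$ put $L_{xy}(u)=u^{[x>y]}z_{xy}$. For rows $I=\{i_1<\dots<i_d\}$ and any sequence of columns $J=(j_1,\dots,j_d)$, put
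\[\Delta_{I,J}(u)=\sum_{\sigma\in S_d}(-q)^{\ell(\sigma)}L_{i_{\sigma(1)}j_1}(q^{2-2d}u)\cdots L_{i_{\sigma(d-1)}j_{d-1}}(q^{-2}u)\,L_{i_{\sigma(d)}j_d}(u).\]
A set of columns is always listed increasingly.

\begin{lem}\label{l:alt}
The minor $\Delta_{I,J}(u)$ vanishes if two columns coincide, and it is multiplied by $-q$ when neighbours $j_s<j_{s+1}$ are exchanged. Consequently, for a set $J$, the matrix $\widehat L_{ba}=(-q)^{b-a}\Delta_{I\setminus i_a,J\setminus j_b}(q^{-2}u)$ and the submatrix $L_{I,J}(u)$ satisfy
\begin{equation}\label{e:comatrix}
\widehat L\cdot L_{I,J}(u)=\Delta_{I,J}(u)\cdot\mathrm{Id}.
\end{equation}
\end{lem}
\begin{proof}
By pairing $\sigma$ with $\sigma\circ(s,s+1)$ we reduce to two rows $i<k$. Let
\[m_{jl}=L_{ij}(u)L_{kl}(q^2u)-qL_{kj}(u)L_{il}(q^2u).\]
Separate the rows from the columns. The second relation of \eqref{e:rel} gives $m_{jj}=0$. For $j<l$ put $A=z_{ij}$, $B=z_{il}$, $C=z_{kj}$, $D=z_{kl}$. The table shows that $m_{lj}=-q\,m_{jl}$ in all six cases. Its last column gives the nonzero commutator, if any, among those of $A,D$ and of $B,C$.
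\[\begin{array}{c|c|c|c}
\text{order}&m_{jl}&m_{lj}&\\\hline
i<k<j<l&AD-qCB&BC-qDA&AD-DA=\kappa BC\\
j<l<i<k&q^2u^2(AD-qCB)&q^2u^2(BC-qDA)&AD-DA=\kappa BC\\
j<i<k<l&u(AD-qCB)&q^2u(BC-qDA)&BC-CB=\kappa AD\\
i<j<l<k&qu(qAD-CB)&qu(qBC-DA)&CB-BC=\kappa AD\\
i<j<k<l&AD-quCB&q^2uBC-qDA&\\
j<i<l<k&qu(quAD-CB)&q^2u(BC-quDA)&
\end{array}\]
Expansion along the last factor gives \eqref{e:comatrix}.
\end{proof}

\begin{defn}{\sc[quantized rank $n$ swapping algebra]}
The $\cO$-algebra $\cZ_n^q(\cP)$ is generated by the entries of a swapping matrix with rows and columns $\cP$, subject to $\Delta_{I,J}(1)=0$ for all $I,J\subset\cP$ of size $n+1$.
\end{defn}

\subsection{Flatness}
\begin{lem}\label{l:model}
There is a swapping matrix $Z$ with rows and columns $\cP$ and entries in a quantum torus over $\cO$, such that $Z$ is the product of an $r\times n$ and an $n\times r$ matrix, and at $q=1$ it parametrizes a dense subset of the variety of Theorem \ref{t:sun}.
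\end{lem}
\begin{proof}
Let $M,N$ be matrices of the same shape, indexed by finite subsets of $\mathbb{R}$. Call $(M,N)$ {\em admissible} if
\begin{equation}\label{e:frt}
q^{-[i=k]}F_{ij}G_{kl}-q^{-[j=l]}G_{kl}F_{ij}=\kappa\big([i<k]F_{kj}G_{il}-[l<j]G_{kj}F_{il}\big)
\end{equation}
for $(F,G)=(M,M),(N,N),(M,N)$. This says $RF_1G_2=G_2F_1R$, where
\[R=\sum_{i,k} q^{-[i=k]}E_{ii}\otimes E_{kk}-\kappa\sum_{i<k}E_{ik}\otimes E_{ki}.\]
Hence the product of two admissible pairs is admissible if the entries of one commute with those of the other.

Let the row set and column set be disjoint. Take the quantum torus with generators $\alpha_i$ for the rows and $\beta_j$ for the columns, and relations
\[\alpha_i\alpha_k=q\alpha_k\alpha_i\ (i<k),\qquad\beta_j\beta_l=q\beta_l\beta_j\ (j<l),\qquad\beta_j\alpha_i=q^{-2[j<i]}\alpha_i\beta_j.\]
We claim that $M_{ij}=[i<j]\alpha_i\beta_j$ and $N_{ij}=-[j<i]\alpha_i\beta_j$ form an admissible pair. Both sides of \eqref{e:frt} are multiples of $\alpha_i\alpha_k\beta_j\beta_l$. Let $\chi_F,\chi_G$ be the indicators of the supports of $F,G$, and put $Q=q^2$. After multiplication by $q^{1+\operatorname{sgn}(k-i)}$, the identity to be checked is
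\begin{multline*}
\chi_F(ij)\chi_G(kl)\big(Q^{[i<k]-[j<k]}-Q^{[l<j]-[l<i]}\big)\\
=(Q-1)Q^{-[j<i]}\big([i<k]\chi_F(kj)\chi_G(il)-[l<j]\chi_G(kj)\chi_F(il)\big).
\end{multline*}
In the three cases, both sides equal respectively
\begin{gather*}
(Q-1)\big([i<k<j\leq l]-[k\leq i<l<j]\big),\\
(1-Q^{-1})\big([j\leq l<i<k]-[l<j<k\leq i]\big),\\
(Q-1)\big([l<i<k<j]-[i<l<j<k]\big).
\end{gather*}

Now insert points with colours $1,\dots,n-1$ before the first point of $\cP$ and in each gap between consecutive points. In each of these intervals let the colours spell a reduced word for the longest element of $S_n$. Let $X_s$ be the set of points of colour $s$, and put $X_0=X_n=\cP$. Let $(M_s,N_s)$ be the above pair with rows $X_{s-1}$ and columns $X_s$, the $n$ tori commuting with each other.

The pair $M=M_1\cdots M_n$, $N=N_1\cdots N_n$ is admissible, with $M$ strictly upper and $N$ strictly lower triangular. For such a pair, \eqref{e:frt} gives \eqref{e:rel} for $Z=M-N$. Indeed, $M$ and $N$ are quantum matrices, which yields the relations on each side of the diagonal. In the mixed relation the right side is supported on the two crossing positions $l<i<k<j$ and $i<l<j<k$. The factorization of $Z$ follows from
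\[Z=\sum_sM_1\cdots M_{s-1}(M_s-N_s)N_{s+1}\cdots N_n,\]
since each $M_s-N_s$ is a column times a row.

Set $q=1$. For a point $p$ of colour $s$, let $\omega_p$ be the product of its two variables. Put $h_x=\prod_{p<x}(1+\omega_pE_{s(p),s(p)+1})$, taken in increasing order. Summing over monotone chains of points gives $Z_{xy}=\alpha_x\beta_y\,(h_x^{-1}h_y)_{1n}$. The $h_x$ are independent generic upper unitriangular matrices. Hence the first row of $\alpha_xh_x^{-1}$ and the last column of $\beta_xh_x$ form a generic pair with zero product, independently for each $x$.
\end{proof}

\begin{thm}\label{t:flat}
The algebra $\cZ_n^q(\cP)$ is free over $\cO$ and is an Ore domain. Its reduction modulo $q-1$ is $\cZ_n(\cP)$, on which $(ab-ba)/\kappa$ induces the swapping bracket. The matrix $(z_{xy})$ has rank at most $n$ over the skew field of fractions. The algebra does not depend on the base point, and $\cZ_n^q(\cP)\subset\cZ_n^q(\cP')$ for $\cP\subset\cP'$.
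\end{thm}
\begin{proof}
The reduction and the bracket are read off from the relations. Every square submatrix of $Z$ of size $n+1$ has a nonzero right null vector over the skew field of the torus. By \eqref{e:comatrix} its minor vanishes at $u=1$. So $z\mapsto Z$ defines a homomorphism on $\cZ_n^q(\cP)$, which is injective modulo $q-1$ by Theorem \ref{t:sun}.

Lift a homogeneous basis of $\cZ_n(\cP)$. The lifts span by Nakayama's lemma, applied in each degree. Their images in the torus are independent modulo $q-1$, hence independent. This proves freeness and injectivity. A subalgebra of a quantum torus is a domain of polynomial growth, hence is Ore. The rank statement is inherited from $Z$.

By the rank statement and \eqref{e:comatrix}, the minors for any other base point also vanish. The last inclusion holds modulo $q-1$, and so follows by the same lifting argument.
\end{proof}

\begin{defn}{\sc[quantized multifraction algebra]}
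Let $\cQ_n^q(\cP)$ be the skew field of fractions of $\cZ_n^q(\cP)$, and let $\cB_n^q(\cP)$ be its fixed skew field under $(\K^*)^{2r}$.
\end{defn}

Divisibility by $q-1$ defines a valuation on $\cQ_n^q(\cP)$ with residue field $\cQ_n(\cP)$. We call the elements of the valuation ring {\em regular}. A regular matrix with invertible residue has a regular inverse. Ordered monomials in regular elements with algebraically independent residues are linearly independent over $\K(q)$.

\begin{lem}\label{l:central}
The coefficients of $\Delta_{\cP,\cP}(u)$ are central in $\cZ_n^q(\cP)$.
\end{lem}
\begin{proof}
Let $\Delta'_{I,J}(u)=\sum_\sigma(-q)^{\ell(\sigma)}L_{i_1j_{\sigma(1)}}(u)\cdots L_{i_dj_{\sigma(d)}}(q^{2-2d}u)$. Transposition sends $L_{xy}(u)$ to $uL_{yx}(u^{-1})$, so Lemma \ref{l:alt} shows that $\Delta'$ is alternating in the rows.

We prove $\Delta'=\Delta$ by induction on $d$, the case $d=1$ being clear. Expansion along the first factor and the induction hypothesis give $L_{I,J}(u)\widehat L=\Delta'\cdot\mathrm{Id}$. With \eqref{e:comatrix} we obtain $\Delta'z_{xy}=z_{xy}\Delta$ for all $x\in I$ and $y\in J$.

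Choose $x\in I$ and $y\in J$ so that $y$ follows $x$ immediately in the cyclic order of $I\cup J$. Moving $z_{xy}$ to the right past another entry produces $q$ in row $x$, produces $q^{-1}$ in column $y$, and produces no factor elsewhere. Thus $z_{xy}$ commutes with $\Delta$. Since we are in a domain, $\Delta'=\Delta$. It follows that $\Delta$ commutes with every entry of the submatrix.
\end{proof}

\subsection{Quantum matrices}
We recall three facts about generic quantum matrices. In the first two, $\Delta_I$ denotes a maximal minor, with $\#I=n$.

(Q1) \cite{LZ98,Sc05} Suppose that there are no four indices lying alternately in $I\setminus J$ and $J\setminus I$. Then $\Delta_I\Delta_J=q^{\lambda(I,J)}\Delta_J\Delta_I$ with $\lambda(I,J)=\max h+\min h$, where $h(v)=\#\{i\in I:i\leq v\}-\#\{j\in J:j\leq v\}$.

(Q2) \cite{LZ98,KLR04} For $\#S=n-2$ and $i<j<k<l$ outside $S$,
\begin{align*}
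\Delta_{Sik}\Delta_{Sjl}&=q^{-1}\Delta_{Sij}\Delta_{Skl}+q\,\Delta_{Sil}\Delta_{Sjk},\\
\Delta_{Sjl}\Delta_{Sik}&=q^{-1}\Delta_{Sij}\Delta_{Skl}+q^{-1}\Delta_{Sil}\Delta_{Sjk}.
\end{align*}

(Q3) \cite{Ca03} The skew field of a generic quantum matrix is generated by elements $w_{ij}$, of the same degree as the $(i,j)$ entry, with $w_{ij}w_{il}=qw_{il}w_{ij}$ for $j<l$, with $w_{ij}w_{kj}=qw_{kj}w_{ij}$ for $i<k$, and with all other pairs commuting. They are produced by invertible substitutions $x_{ij}\mapsto x_{ij}-x_{il}x_{kl}^{-1}x_{kj}$, so they are regular and their residues generate the commutative field.

\section{Fock--Goncharov coordinates}

\subsection{Skew lattices}
Let $\Lambda$ be a lattice with an integer skew form $\beta$. Let $\cF^q(\Lambda)$ be the skew field of the quantum torus over $\K(q)$ with $X^\lambda X^\mu=q^{\beta(\lambda,\mu)}X^{\lambda+\mu}$. Let $\cF(\Lambda)$ be the corresponding commutative field, with $\{X^\lambda,X^\mu\}=\beta(\lambda,\mu)X^{\lambda+\mu}$.

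We say that $\Lambda$ has {\em type} $(g,c)$ if $\beta$ has rank $2g$ and corank $c$. Then $\Lambda$ is the orthogonal sum of the radical and of $g$ planes with bases $(u_i,v_i)$, where $\beta(u_i,v_i)>0$. We call $\Lambda$ {\em standard} if these values can all be taken equal to $1$. This holds exactly when the corank is the same over every field.

Suppose that $\Gamma$ is a lattice with a unimodular symmetric form $(\cdot,\cdot)$. Let $d_1,\dots,d_M\in\Gamma$ have even squares and span a primitive sublattice of corank one. On $\mathbb{Z}^M$ define
\[\beta(x,y)=\sum_{a<b}x_ay_b\,(d_a,d_b)+\tfrac12\sum_ax_ay_a\,(d_a,d_a).\]
This form is skew on $\Lambda(d)=\{x:\sum x_ad_a=0\}$.

\begin{lem}\label{l:word}
Over any field $F$, the corank of $\Lambda(d)$ is one less than the dimension of the space of $(\phi_0,x)\in(\Gamma\otimes F)\oplus F^M$ such that the vectors $\phi_b=\phi_{b-1}+x_bd_b$ satisfy
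\[(\phi_{b-1},d_b)+\tfrac12(d_b,d_b)\,x_b=0\quad(1\leq b\leq M),\qquad\phi_M=\phi_0.\]
If $(d_b,d_b)=\pm2$, the $b$-th condition determines $x_b$ and makes $\phi_b$ the reflection of $\phi_{b-1}$ in $d_b$.
\end{lem}
\begin{proof}
By primitivity, $\Lambda(d)\otimes F$ is the kernel of $y\mapsto\sum y_bd_b$ on $F^M$. An element $x$ of this kernel is in the radical if and only if $\beta(x,y)=-(\phi_0,\sum y_bd_b)$ for some $\phi_0$ and all $y\in F^M$. These are the stated conditions. Given $x$, the vector $\phi_0$ is unique up to the line orthogonal to all the $d_b$.
\end{proof}

\subsection{The Fock--Goncharov lattice}
We label the vertices of the $n$-triangulation $\cT_n$, other than the corners, by formal sums $W=ax+by+cz$. Here $xyz$ is a triangle of $\cT$, and $0\leq a,b,c<n$ have sum $n$. A vertex is {\em interior} if it is not on the boundary of $D_k$. For an interior vertex $V$, the nonzero entries $\varepsilon_{VW}$ of the exchange matrix are the exponents in the triple ratio or the edge function \cite{FG06}:
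\begin{itemize}
\item If $V$ is inside the triangle $x\prec y\prec z$, then $\varepsilon_{VW}=1$ for $W-V\in\{y-x,\,z-y,\,x-z\}$, and $\varepsilon_{VW}=-1$ for the opposite differences.
\item If $V$ is on the diagonal $xz$ of the quadrilateral $x\prec y\prec z\prec t$, then $\varepsilon_{VW}=1$ for $W-V\in\{y-x,\,t-z\}$, and $\varepsilon_{VW}=-1$ for $W-V\in\{y-z,\,t-x\}$.
\end{itemize}
Let $\Lambda_\cT$ be the lattice with basis the interior vertices and form $\varepsilon$. By definition $\FX(\cT_n)=\cF(\Lambda_\cT)$ and $\FX^q(\cT_n)=\cF^q(\Lambda_\cT)$. We need the following description of $\Lambda_\cT$, and include a proof for completeness.

\begin{prop}\label{p:fg}
The lattice $\Lambda_\cT$ is standard, of type $(g',c')$ with $2g'+c'=k\binom n2-n^2+1$. Here $c'=n-1$ for $k$ even, and $c'=\lfloor(n-1)/2\rfloor$ for $k$ odd.
\end{prop}
\begin{proof}
Flips are compositions of mutations, which are isometries of lattices. So we may assume that all triangles of $\cT$ contain one vertex $x$. For $1\leq\ell<n$, the vertices with $W(x)=n-\ell$ form a path of $(k-2)\ell$ small edges, which we call level $\ell$. Assign the simple root $e_\ell-e_{\ell+1}\in\Gamma=\mathbb{Z}^n$ to each of these edges. Order the edges triangle by triangle, and within $x\prec y\prec z$ by the value of $W(z)-W(y)$ at the midpoint. Up to commutations, each triangle contributes the reduced word $(s_{n-1}\cdots s_1)(s_{n-1}\cdots s_2)\cdots(s_{n-1})$ for the longest element $w_0$.

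An interior vertex separates two consecutive edges $a<a^+$ of its level. The differences of the corresponding basis vectors form a basis of $\Lambda(d)$. The form $\beta$ is $1$ on two consecutive vertices of one level. It is $-1$ on vertices of adjacent levels with $a<b<a^+<b^+$, and it is zero on the pairs not obtained from these by skew-symmetry. This is the matrix $\varepsilon$. By Lemma \ref{l:word}, the corank over any field is the number of cycles of $w_0^{k-2}$ minus one.
\end{proof}

\section{Normal form of the multifraction algebra}
In this section $2\leq n\leq r$. Write $\cP=\{0,1,\dots,m\}$ with $m=r-1$, and put $\nu=\min(n,m)$. Let $Z'$ be the matrix $(z_{xy})$ without column $0$, and let $\cQ'\subset\cQ_n^q(\cP)$ be the skew field generated by its entries. The matrix $Z'$ has rank $\nu$. Any $\nu$ of its columns are independent, since this is true of the residues.

\subsection{The deleted column}
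\begin{lem}\label{l:column}
There are coefficients $H_1,\dots,H_{n-1}$ of $\Delta_{\cP,\cP}(u)$ which generate $\cQ_n^q(\cP)$ over $\cQ'$. The same holds for the residues.
\end{lem}
\begin{proof}
First let $q=1$. We claim that, for generic $a_0,\dots,a_m,b_1,\dots,b_m$, the linear map $b_0\mapsto\det L(u)$ is injective on the covectors annihilating $a_0$. This is an open condition, so one example over $\overline\K$ suffices.

Take distinct $r$-th roots of unity $\zeta_1,\dots,\zeta_n$. Put $a_x=(\zeta_i^x)_i$ and $b_y=(\eta_i\zeta_i^{-y})_i$ with $\sum\eta_i=0$. For $\mu^r=u$, the vectors $(\mu^y)_y$ and $(\mu^{-x})_x$ are right and left eigenvectors of $L(u)$, with eigenvalue
\[P_\eta(\mu)=\sum_{d=0}^{r-1}\sum_i\eta_i\zeta_i^{-d}\mu^d=\frac{\mu(1-\mu^r)}{\prod_i(1-\mu/\zeta_i)}\,Q_\eta(\mu).\]
By partial fractions, $\eta\mapsto Q_\eta$ is an isomorphism onto the polynomials of degree at most $n-2$. Choose $\eta\neq0$ so that $Q_\eta$ has $n-2$ roots $\mu_s$ whose $r$-th powers are distinct and different from $0$ and $1$. Then $\det L(u)\neq0$ as a polynomial, and $L(\mu_s^r)$ has corank one. The cofactors of its column $0$ form a nonzero multiple of $(\mu_s^{-x})_x$.

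If we replace $b_0$ alone by $\eta'$, the determinant at $u=\mu_s^r$ therefore becomes a nonzero multiple of $Q_{\eta'}(\mu_s)$. If the new determinant vanishes identically, then $\eta'$ is proportional to $\eta$, and hence is zero. This proves the claim. Choose $n-1$ coefficients $H_s$ whose residues are independent linear forms in $b_0$.

By \eqref{e:comatrix}, each $H_s$ is a linear form in the entries of column $0$, with regular left coefficients in $\cQ'$. If $n=r$, we obtain $m$ linear equations for these $m$ entries. If $n\leq m$, write column $0$ as a right linear combination of the columns $1,\dots,n$. Then $z_{00}=0$ and the $H_s$ give $n$ linear equations for its $n$ coefficients. In both cases the matrix of the system has entries in $\cQ'$ and invertible residue.
\end{proof}

\subsection{Row operations}
\begin{lem}\label{l:elim}
In a swapping matrix over a skew field, let $k$ be the row following $i$, and let $j$ be a column with $i\prec k\prec j$ and $z_{ij}\neq0$. Assume that
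\begin{itemize}
\item $z_{il}=z_{kl}=0$ for all columns $l$ with $i\prec l\prec j$;
\item $z_{hj}=0$ for all rows $h$ with $k\prec h\prec j$.
\end{itemize}
Put $t=z_{kj}z_{ij}^{-1}$, and let $z'$ be obtained by replacing each $z_{kl}$ with $z_{kl}-tz_{il}$. Then $z'$ is a swapping matrix, and $t\,z'_{hl}=q^{[h=k]-[h=i]}z'_{hl}\,t$.
\end{lem}
\begin{proof}
By Remark \ref{r:move} we may separate rows from columns and leave nothing between $i$ and $k$. These two rows then form a quantum matrix, with the columns ordered starting after $k$.

Let $h\neq i,k$. If the chord $hl$ crosses $ij$ and $kj$, then $h$ or $l$ lies between $k$ and $j$, so the right side of \eqref{e:rel} vanishes. Thus $z_{hl}$ commutes with $z_{ij}$ and $z_{kj}$ for $l\neq j$, while $z_{hj}$ commutes with both up to the same power of $q$. Hence $t$ commutes with row $h$. The relations between rows $k$ and $h$ are linear in row $k$, with the same coefficients as those between rows $i$ and $h$. They are therefore preserved.

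The relations give $tz_{il}=q^{-1}z_{il}t$. For $l$ after $j$ we have $z'_{kl}=z_{ij}^{-1}(z_{ij}z_{kl}-qz_{kj}z_{il})$. The second factor is a quantum determinant, so it commutes with $z_{ij}$ and $z_{kj}$. Hence $tz'_{kl}=qz'_{kl}t$, which is trivial for the other $l$.

Finally, for $l$ before $l'$ put $A=z_{il}$, $B=z_{il'}$, $C=z'_{kl}$ and $D=z'_{kl'}$. Substitute $C+tA$ and $D+tB$ in the old relations, move $t$ to the left, and use $AB=qBA$. We get successively $AC=qCA$, $BD=qDB$, $BC=CB$ and $AD-DA=\kappa BC$. The last old relation becomes
\[CD-qDC+t\,(q^{-1}CB+AD-DA-qBC)+t^2(qAB-q^2BA)=0,\]
which gives $CD=qDC$.
\end{proof}

Read the rows of $Z'$ modulo $r$, and its columns $1,\dots,m$ modulo $m$. Let $(p,k)$, with $0\leq k\leq m$, run in lexicographic order from $(0,0)$ to $(\nu-2,1)$. At step $(p,k)$ apply Lemma \ref{l:elim} with $i=k-1$ and $j=k+p+1$. There are $N=r(\nu-2)+2$ steps, producing $t_1,\dots,t_N$.

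We check that the steps are legitimate. After being modified $p$ times, a row $x\geq1$ vanishes in the columns $x,\dots,x+p$, and row $0$ vanishes in the columns $1,\dots,p$. At step $(p,k)$ the rows before $k$ have been modified $p+1$ times and the others $p$ times. This gives both vanishing hypotheses.

It also shows that the prescribed zeros of row $k$ are among those of row $i$. The latter are at most $\nu-1$ in number and do not include column $j$. At $q=1$ the step replaces $a_k$ by $a_k-ta_i$, and the inverse operation restores the old pattern of zeros for every $t$. By induction, the vectors remain generic subject to their prescribed zeros. So the residues of $z_{ij}$ and $z_{kj}$ are nonzero at each step, and all entries remain regular.

Let $Y$ be the final matrix. Its row $1$ has $\nu$ zeros, and therefore vanishes. Put $\rho(1)=0$ and $\rho(x)=x$ for $2\leq x\leq m$. Row $\rho(x)$ of $Y$ vanishes in the columns $x,\dots,x+\nu-2$. We put
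\[s_x=Y_{\rho(x),\,x+\nu-1}\qquad(1\leq x\leq m),\]
which has nonzero residue.

Let $(\mathrm{Id}\,|\,W)$ be the reduced echelon basis of the left row space of $Z'$, which is also that of $Y$. Row $\rho(x)$ is $s_x$ times the unique vector of this space with entries $0,\dots,0,1$ in the columns $x,\dots,x+\nu-1$. Hence $Y$ generates the same skew field as the $s_x$ together with $W$.

If $\nu=m$ then $W$ is empty. Otherwise $\nu=n$, and we add $n$ auxiliary points before $0$. By Theorem \ref{t:flat}, the new rows, restricted to the columns $1,\dots,m$, span the same row space. They form a generic $n\times m$ quantum matrix. By \eqref{e:comatrix}, the entry $W_{ij}$, for $i\leq n<j$, is up to sign and a power of $q$ equal to
\[\Delta_{\{1,\dots,n\}}^{-1}\,\Delta_{(\{1,\dots,n\}\setminus i)\cup j}.\]
By (Q1) and (Q2), these ratios form a generic quantum matrix once the order of the $i$ is reversed, as in \cite{KLR04}. Let $w_{ij}$ be the generators given by (Q3).

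List the elements $t_1,\dots,t_N$, then $s_1,\dots,s_m$, and then the $w_{ij}$ by increasing $i$ and, for fixed $i$, decreasing $j$. Call this list $\xi_1,\dots,\xi_M$. The degrees $d_a=\deg\xi_a$ are
\[\deg t_a=e_{a-1}-e_{a-2},\qquad\deg s_x=e_{\rho(x)}+f_{x+\nu-1},\qquad\deg w_{ij}=f_j-f_i.\]
Let $\Gamma$ have orthogonal basis $e_0,\dots,e_m,f_1,\dots,f_m$, with $(e_x,e_x)=1$ and $(f_y,f_y)=-1$.

\begin{prop}\label{p:gen}
We have $\xi_a\xi_b=q^{(d_a,d_b)}\xi_b\xi_a$ for $a<b$. The $\xi_a$ and the $H_s$ generate a quantum torus with skew field $\cQ_n^q(\cP)$. Their residues are algebraically independent and generate $\cQ_n(\cP)$.
\end{prop}
\begin{proof}
By Lemma \ref{l:elim}, conjugation by $t_a$ multiplies each entry of degree $d$ of the matrix after step $a$ by $q^{(d_a,d)}$. It therefore does the same to all homogeneous elements of the skew field these entries generate. These include all later $\xi_b$.

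Consider a chord crossing the chord of $s_x$. One of its ends lies between $\rho(x)$ and $x+\nu-1$, so the right side of \eqref{e:rel} vanishes. The first two relations then give $s_xY_{hl}=q^{(\deg s_x,\deg Y_{hl})}Y_{hl}s_x$ for every entry of $Y$, and we conclude as before. Among the $w_{ij}$, the formula is (Q3) with the order of the rows reversed.

The row operations are invertible, so the $\xi_a$ generate $\cQ'$. Lemma \ref{l:column} then gives generation of $\cQ_n^q(\cP)$, and the same argument applies to the residues. The number of generators is
\[r(\nu-2)+2+m+\nu(m-\nu)+n-1=(2n-1)r-n^2,\]
both for $\nu=n$ and for $\nu=n-1=m$. This is the transcendence degree of $\cQ_n(\cP)$, so the residues are independent.
\end{proof}

\subsection{Proof of Theorem \ref{t:normal}}
Let $f$ be a torus-invariant fraction of the quantum torus of Proposition \ref{p:gen}. Its right ideal of denominators is graded, so $f$ is a quotient of two homogeneous elements of equal degree. Hence $\cB_n^q(\cP)$ is generated by the monomials of degree zero, and likewise for $\cB_n(\cP)$.

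The $H_s$ have a common degree, and they are the only generators whose degree involves $f_0$. They contribute the $n-2$ central generators $H_sH_1^{-1}$ with $s\geq2$. The $d_a$ span the same lattice as the degrees of the entries of $Z'$, which is primitive of corank one in $\Gamma$. For $x,y\in\Lambda(d)$, Proposition \ref{p:gen} gives $\xi^x\xi^y=q^{2\beta(x,y)}\xi^y\xi^x$. Thus
\[\cB_n^q(\cP)\cong\cF^q(\Lambda(d)\oplus\mathbb{Z}^{n-2}),\qquad\cB_n(\cP)\cong\cF(\Lambda(d)\oplus\mathbb{Z}^{n-2}),\]
with the zero form on $\mathbb{Z}^{n-2}$. The lattice has rank $(2n-1)r-n^2-(2r-1)=2g+c$. It remains to show that $\Lambda(d)$ has corank $[r\text{ even}]$ over every field.

We use Lemma \ref{l:word}. Let $\phi_0$ have row coordinates $\alpha_0,\dots,\alpha_m$ and column coordinates $\gamma_1,\dots,\gamma_m$. For $x\in\mathbb{Z}/m$ put $A_x=\alpha_x$, using the representative in $\{0,\dots,m-1\}$.

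Each $t_a$ exchanges the row coordinates in positions $a-2$ and $a-1$. After two steps, position $1$ holds $\alpha_m$ and position $\rho(x)$ holds $A_x$. Each further round of $r$ steps fixes position $1$ and moves the content of $\rho(x+1)$ to $\rho(x)$. So after all the $t_a$, position $\rho(x)$ holds $A_{x+\nu-2}$.

The step $s_x$ requires the row coordinate $\rho(x)$ to equal the column coordinate $x+\nu-1$, and then adds an arbitrary amount to both. The requirement says that $\gamma_y=A_{y-1}$ for all $y$. The later steps do not change the row coordinates. Hence $\phi_M=\phi_0$ forces $\alpha_m=\alpha_1$, and it forces the new common value to be $\alpha_{\rho(x)}=A_{\tau(x)}$. Here $\tau$ is the transposition $(0\;1)$ of $\mathbb{Z}/m$.

Each $w_{ij}$ exchanges the column coordinates $i$ and $j$. In our order, their product moves the content of $y+\nu$ to $y$. The remaining condition is therefore
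\[A_{y-1}=A_{\tau(y+1)}\qquad(y\in\mathbb{Z}/m).\]
So the dimension in Lemma \ref{l:word} is the number of cycles of $x\mapsto\tau(x+2)$. If $m$ is odd, $x\mapsto x+2$ is a single cycle, which $\tau$ splits into two. If $m$ is even, it has two cycles, which $\tau$ joins. The corank is $[m\text{ odd}]$ over every field, as required.

For $n\geq r$ there are no minors of size $n+1$, which gives the last assertion.\qed

\section{Main theorem}

\subsection{Homomorphisms to the multifraction algebra}
\begin{thm}\label{t:crit}
Let $\Lambda'$ be any skew lattice, of type $(g',c')$. Let $(g,c)$ be as in Theorem \ref{t:normal}, with $n$ replaced by $\min(n,r)$. The following are equivalent.
\begin{enumerate}
\item There is an injective Poisson homomorphism $\cF(\Lambda')\to\cB_n(\cP)$ over $\K$.
\item There is an injective homomorphism $\cF^q(\Lambda')\to\cB_n^q(\cP)$ over $\K(q)$.
\item $g'\leq g$ and $g'+c'\leq g+c$.
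\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{t:normal}, the targets are $\cF(\Lambda)$ and $\cF^q(\Lambda)$ for a standard lattice $\Lambda$ of type $(g,c)$. We write the basis of $\Lambda$ additively as $u_i,v_i,p_j$.

Assume (3). For the $i$-th plane of $\Lambda'$, send $u_i'$ to $\beta'(u_i',v_i')\,u_i$ and $v_i'$ to $v_i$. Send a basis of the radical to $c'$ of the vectors $u_{g'+1},\dots,u_g,p_1,\dots,p_c$. This is an injective map of lattices preserving the forms, which gives (1) and (2).

Assume (1). The bracket defines a skew form on the K\"ahler differentials of $\cF(\Lambda)$ over $\K$. This form has rank $2g$, and its maximal isotropic subspaces have dimension $g+c$. In characteristic zero, a field embedding induces an injection on differentials after extension of scalars. Here the injection preserves the forms, so (3) follows.

Assume (2). Order $\Lambda$ lexicographically. Taking the leading term is multiplicative on the quantum torus, so it extends to the nonzero elements of $\cF^q(\Lambda)$. If $ff'=q^{2a}f'f$, then $\beta$ takes the value $a$ on the leading exponents of $f$ and $f'$. Thus $\beta'$ is pulled back from $\beta$, and $g'\leq g$.

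For the second inequality we use the argument of Resco \cite{Re80}. The image contains a commutative field $E$, purely transcendental of degree $e=g'+c'$ over $\K(q)$. The ring $\cF^q(\Lambda)\otimes_{\K(q)}E$ is free over $E\otimes_{\K(q)}E$, which has Krull dimension $e$. So it has Krull dimension at least $e$. It is also an Ore localization of the quantum torus of $\Lambda$ over $E$. By Brookes \cite[Theorem A]{Br00}, the Krull dimension of a quantum torus is the largest rank of a sublattice whose monomials commute. Here that rank is $g+c$, so $e\leq g+c$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{t:main}]
First let $r\geq n$. By Theorem \ref{t:normal} and Proposition \ref{p:fg},
\[\delta:=(2g+c)-(2g'+c')=r(2n-3)-k\tbinom n2.\]
Condition (3) of Theorem \ref{t:crit} is equivalent to $\delta\geq|c-c'|$. Note that $\delta\equiv c-c'\pmod2$.

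For $k$ even, $|c-c'|=[r\text{ odd}]$, so by parity the condition is $\delta\geq0$. For $k$ odd, $c-c'=\lfloor n/2\rfloor-[r\text{ odd}]\geq0$, so by parity the condition is $\delta\geq\lfloor n/2\rfloor-1$. This is the stated inequality.

Since $k\geq4$, the inequality fails for $r\leq n$. So there is no embedding for $r=n$. There is none for $r<n$ either, because the target grows with $\cP$.

If $k$ and $r$ are even and $\delta=0$, the two lattices are standard of the same type, hence isomorphic.
\end{proof}

\begin{remark}
For $n\geq4$, the stabilizer in $\operatorname{GL}_n$ of at most $n-2$ generic pairs $(a_x,b_x)$ contains a copy of $\operatorname{GL}_2$, and so fixes no flag. Hence no construction that builds each flag equivariantly from its own group of points can use fewer than $k(n-1)$ points. The optimal embeddings necessarily mix the points of different flags.
\end{remark}

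\section{The homomorphisms $\theta^q_{\cT_n}$ and their compatibility}
As in \cite{Su15}, replace each vertex $x$ of $D_k$ by a block of consecutive points $x_{n-1},\dots,x_1$ in anticlockwise order. This defines $\cP$. Put the base point between two blocks, and add a set $U$ of $n$ auxiliary points after $\cP$. The rows $\cP$ and the columns $U$ form a generic quantum matrix, with maximal minors $\Delta_I$. For a label $W$, let $I_W$ consist of the points $x_1,\dots,x_{W(x)}$ of every block, and write $\Delta_W=\Delta_{I_W}$.

Let $W,W'$ be vertices of $\cT_n$. No block meets both $I_W\setminus I_{W'}$ and $I_{W'}\setminus I_W$. Four alternating points would therefore give two crossing edges of $\cT$. So (Q1) applies, and
\[\lambda(W,W')=\max h+\min h,\qquad h(v)=\sum_{v'\leq v}(W-W')(v'),\]
where $v,v'$ run over the vertices of $D_k$.

\begin{prop}\label{p:compat}
For $V$ interior and any $W'$, we have
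\[\sum_W\varepsilon_{VW}\,\lambda(W,W')=-2\,[V=W'].\]
\end{prop}
\begin{proof}
Reversing the orientation changes the sign of $\varepsilon$ and of the set of values of $h$. So it suffices to prove $\Sigma:=\sum_W\varepsilon_{VW}\max h=-[V=W']$.

Moving the base point adds to $h$ a constant which is linear in $W-W'$. This does not change $\Sigma$, since $\sum_W\varepsilon_{VW}=0$ and $\sum_W\varepsilon_{VW}W=0$. We may thus assume that $x$ is the first vertex of the polygon. The function $h$ increases only at the corners of the triangle or quadrilateral containing $V$, so its maximum is attained at one of them. Let $\mathbf h$ be the vector of values at these corners for $W=V$, and let $S$ be the set of corners where $\mathbf h$ is largest. Write $\mathbf e_v$ for the coordinate vectors.

For $V$ inside a triangle $x\prec y\prec z$, we find
\[\Sigma=2+\sum_{v=x,y,z}\big(\max(\mathbf h-\mathbf e_v)-\max(\mathbf h+\mathbf e_v)\big)=2-[\#S=1]-\#S=-[\#S=3].\]
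The condition $\#S=3$ says that $W'$ has the same mass as $V$ on each of the arcs $(x,y]$, $(y,z]$, $(z,x]$. These masses are positive. If $W'$ is not supported on $\{x,y,z\}$, it is supported on one of the three closed arcs and misses one of the half-open arcs. So $\#S=3$ exactly when $W'=V$.

For $V$ on the diagonal $xz$ of $x\prec y\prec z\prec t$, we find
\begin{align*}
\Sigma&=1+\max(\mathbf h-\mathbf e_x)+\max(\mathbf h-\mathbf e_z)-\max(\mathbf h+\mathbf e_y)-\max(\mathbf h+\mathbf e_t)\\
&=1-[S=\{x\}]-[S=\{z\}]-[y\in S]-[t\in S].
\end{align*}
Since $\mathbf h_y\leq\mathbf h_x$ and $\mathbf h_t\leq\mathbf h_z$, this vanishes unless $\mathbf h_x=\mathbf h_z$. In that case $W'$ has the same mass as $V$ on $(x,z]$ and on $(z,x]$. By symmetry, assume that $W'$ is supported on $[x,z]$. Then $W'(x)=V(x)>0$ and $t\in S$, so $\Sigma=-[y\in S]$. As edges do not cross, $W'$ has no mass strictly between $y$ and $z$. Finally, $y\in S$ means that $W'$ has no mass on $(x,y]$, that is, $W'=V$.
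\end{proof}

If $A_aA_b=q^{\lambda_{ab}}A_bA_a$, the normalized product
\[\langle A_1\cdots A_s\rangle=q^{-\frac12\sum_{a<b}\lambda_{ab}}A_1\cdots A_s\]
does not depend on the order of the factors.

\begin{defn}
For an interior vertex $V$, put $\theta^q_{\cT_n}(X_V)=\big\langle\prod_W\Delta_W^{\varepsilon_{VW}}\big\rangle$.
\end{defn}

The power of $q$ here is an integer. Indeed $\lambda(I,J)\equiv n-\#(I\cap J)\pmod 2$, and every point occurs equally often in the numerator and the denominator.

\begin{proof}[Proof of Theorem \ref{t:theta}]
We first remove the auxiliary points. For $K=\{k_0<\dots<k_n\}\subset\cP$, Lemma \ref{l:alt} gives
\[\sum_a(-q)^{-a}\Delta_{K\setminus k_a}\,z_{k_ay}=0\qquad(y\in U).\]
The whole matrix has rank $n$ and the columns $U$ are independent, so this relation holds for every column $y$. The rows $K$, restricted to the columns $\cP$, have rank $n$. Their linear relation is therefore unique up to a left factor and is defined over $\cQ_n^q(\cP)$. Hence $\Delta_{K\setminus k_b}^{-1}\Delta_{K\setminus k_a}\in\cQ_n^q(\cP)$.

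Up to a power of $q$, the element $\theta^q_{\cT_n}(X_V)$ is a product of two or three such ratios. It has degree zero, so it lies in $\cB_n^q(\cP)$.

By Proposition \ref{p:compat}, the images of $X_V$ and $X_{V'}$ commute up to $q^{-2\varepsilon_{V'V}}=q^{2\varepsilon_{VV'}}$, as required. Their residues are the determinant ratios $\theta_{\cT_n}(X_V)$ of \cite{Su15}, since the signs caused by reordering the rows cancel between numerator and denominator. These residues are the Fock--Goncharov coordinates of $k$ generic flags, so they are algebraically independent. Thus $\theta^q_{\cT_n}$ is injective on the quantum torus and extends to its skew field.

For the flips we adjoin $q^{1/2}$. Proposition \ref{p:compat} says that the $\Delta_W$ and $\varepsilon$ form a quantum seed in the sense of Berenstein--Zelevinsky \cite{BZ05}. By \cite[Section 10.3]{FG06}, the flip of $xz$ in $x\prec y\prec z\prec t$ is a sequence of mutations. Each replaces a label $V=A+x+z$ by $A+y+t$, where $A$ has mass $n-2$, and its exchange relation is a three-term Pl\"ucker relation. Computing the normalizations by (Q1), we see that (Q2) reads
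\[\Delta_{A+y+t}=\langle\Delta_V^{-1}\Delta_{A+x+y}\Delta_{A+z+t}\rangle+\langle\Delta_V^{-1}\Delta_{A+y+z}\Delta_{A+t+x}\rangle.\]
This is the quantum exchange relation of \cite{BZ05}. By induction, the minors at each stage form the mutated quantum seed, and the identity of Proposition \ref{p:compat} persists.

At each stage put $\widehat X_W=\langle\prod_{W'}\Delta_{W'}^{\varepsilon_{WW'}}\rangle$. Let $M$ be the term of the exchange relation containing the minors $\Delta_W$ with $\varepsilon_{VW}<0$. Then the new minor is $M(1+q\widehat X_V)$. Substitution gives $\widehat X'_V=\widehat X_V^{-1}$ and, for $W\neq V$,
\[\widehat X'_W=\begin{cases}\widehat X_W(1+q\widehat X_V)&\text{if }\varepsilon_{WV}=-1,\\
\widehat X_W(1+q\widehat X_V^{-1})^{-1}&\text{if }\varepsilon_{WV}=1,\\
\widehat X_W&\text{if }\varepsilon_{WV}=0.\end{cases}\]
These are the quantum mutation formulas of \cite{FG09}. Composing them, we obtain $\theta^q_{\cT_n}\circ\mu^q=\theta^q_{\cT'_n}$, where $\mu^q:\FX^q(\cT'_n)\to\FX^q(\cT_n)$ is the transformation of the flip.
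\end{proof}

\begin{cor}\label{c:surface}
Let $\cT$ be an ideal triangulation, with $t$ triangles, of a connected marked surface $\hat S$. Then ratios of minors define injective homomorphisms from the classical and quantum Fock--Goncharov algebras of $\mathcal{X}_{\operatorname{PGL}_n,\hat S}$ to $\cB_n(\cP)$ and $\cB_n^q(\cP)$, with $\#\cP\leq(2t+4)(n-1)$. The classical one is Poisson.
\end{cor}
\begin{proof}
Cut $\hat S$ along the interior edges not crossed by a spanning tree of the dual graph, and attach a new triangle to each side so created. We get a triangulated polygon with at most $2t+4$ vertices. Send each interior vertex of $\cT_n$ to the sum of its one or two copies.

The form $\varepsilon$ is a sum of contributions of triangles, and no triangle contributes an arrow between two vertices on the same side. So this amalgamation map is an injection of lattices preserving the forms. Compose it with the homomorphisms of Theorem \ref{t:theta}.
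\end{proof}

\end{document}
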